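\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Cantor spectrum for the Sierpinski gasket in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the magnetic Laplacian on the infinite Sierpinski gasket has nowhere dense spectrum for every strength of a uniform field, both on the lattice and on the fractal. On the lattice the spectrum has Hausdorff dimension one whenever the flux through an elementary triangle is not a multiple of $\pi$. We also exhibit a self-similar magnetic field for which the one-sided Sierpinski lattice has absolutely continuous spectrum, carried by a Cantor set of positive measure.
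\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to describe the spectrum of an electron on the infinite Sierpinski gasket in a uniform magnetic field. Our main result is the analog of the ten martini theorem for this fractal: whatever the field, the spectrum contains no interval.

The model goes back to the physics literature of the 1980s, where it was used to describe superconducting wire networks, \cite{Al, BKP, DABK, Gh, RT}. These papers derive renormalization equations, and \cite{Gh} computes a counterpart of Hofstadter's butterfly. The survey \cite{B92} asks whether the set of energies singled out by the renormalization map is the true spectrum. Without a field the map is a quadratic polynomial, and the spectrum consists of its Julia set and a sequence of isolated eigenvalues, \cite{FS, T98}. With a field the map acts in several variables and has points of indeterminacy. Chen and Guo \cite{CG} used it to describe recursively the spectra of the finite gasket graphs, with multiplicities, for all fluxes, and compared them with its filled Julia set. They determined the spectrum of the infinite lattice when the fluxes are multiples of $\pi$. Their work is the closest to ours. We know of no earlier result that excludes intervals from the spectrum for any irrational flux.

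On the fractal itself magnetic Schr\"odinger operators were defined by Hinz and Teplyaev \cite{HT}, using the $1$-forms of \cite{CS03, IRT}. They proved self-adjointness and gauge invariance and left the study of the spectrum open. Hinz and Rogers \cite{HR} extended the construction to other measures, including the Hausdorff measure. Spectra have since been studied for fields with flux through finitely many holes of the gasket, \cite{Hy}, and on the diamond fractal, \cite{Br}.

For the square lattice the Cantor structure of the spectrum at irrational flux is part of the ten martini problem, see \cite{AJ} and the references therein. In that case the spectrum has Hausdorff dimension at most $1/2$, \cite{JK}, while rational fluxes produce bands. The gasket behaves differently in both respects. By Corollary \ref{C:Cantor} and Theorem \ref{T:fractal} its spectrum is \emph{nowhere dense for every flux}, rational or not, on the lattice as well as on the fractal. By Theorem \ref{T:dim} the lattice spectrum has \emph{Hausdorff dimension one} for every flux outside $\pi\Z$. Theorem \ref{T:ac} shows that for a suitable non-uniform field the spectrum has positive Lebesgue measure and the one-sided lattice has \emph{absolutely continuous spectrum}. To our knowledge the spectral types established so far on the gasket were all singular. We do not determine the Lebesgue measure of the spectrum in a uniform field, see Remark \ref{R:open}.

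As in \cite{B92, CG, Sa} we iterate Schur complements. The resulting map preserves a surface $\{\rho=0\}$ on which a cell acts as a perfect circulator, sending a wave that enters at one corner to the next corner. Near this surface the gasket resembles a Chalker--Coddington network, \cite{CC}. Related pictures appear in the numerical studies \cite{Fi, Zh}. The main new step is a counting argument. On an interval without gaps, the function $\rho$ must have at every level enough real zeros to balance its poles. Complex analysis then forces the orbit to approach the surface superexponentially fast. This is impossible, because the surface is neutral in the transversal direction. The same neutrality is responsible for the other two theorems.

Section \ref{S:boundary} sets up the renormalization map and relates it to the spectrum, and Section \ref{S:coord} introduces coordinates adapted to the invariant surface. Sections \ref{S:Cantor}, \ref{S:dim} and \ref{S:ac} treat gaps, dimension and absolutely continuous spectrum. In Section \ref{S:fractal} we pass from the lattice to the fractal.

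We write $\omega=e^{2\pi i/3}$, $\C_+$ for the upper half plane and $\|\theta\|$ for the distance from $\theta$ to $2\pi\Z$. The symbol $\equiv$ between angles means equality modulo $2\pi$. Indices of triples are taken modulo $3$, and $c,C$ are positive constants that may change from line to line.

\section{Boundary matrices on the Sierpinski lattice}\label{S:boundary}

Let $T_0$ be an upward triangle of the unit triangular lattice, seen as a graph. Let $T_{n+1}$ be the union of three translates of $T_n$, one of them $T_n$ itself, placed in the corners of a triangle of side $2^{n+1}$. Any such union $G=\bigcup_n T_n$ is a \emph{Sierpinski lattice}, and the copies of $T_n$ of which it consists are its \emph{$n$-cells}. It is \emph{one-sided} if all $T_n$ have a common corner $o$. Given real numbers $A(x,y)=-A(y,x)$ on the edges, the \emph{magnetic Laplacian} is the bounded self-adjoint operator
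\[Hf(x)=\frac{1}{\deg x}\sum_{y\sim x}\bigl(f(x)-e^{iA(x,y)}f(y)\bigr)\]
on $\ell^2(G,\deg)$. The \emph{flux} through a cell is the sum of $A$ along its outer boundary, taken counterclockwise. We call the field \emph{hierarchical} if all $n$-cells have the same flux $F_n$, and we then put
\[\varphi_n:=F_{n+1}-2F_n .\]
All fields in this paper are hierarchical. The main example is the \emph{$(\alpha,\beta)$-field}, in which every upward unit triangle of the plane has flux $\alpha$ and every downward one has flux $\beta$. For this field
\begin{equation}\label{E:uniform}
F_0=\alpha,\qquad \varphi_n=4^n(\alpha+\beta).
\end{equation}
The \emph{uniform field} is the case $\alpha=\beta$.

By a \emph{Herglotz function} we mean a meromorphic function on $\C$ that is real on $\R$ and maps $\C_+$ into itself. Its zeros and poles are real and simple, and it increases strictly between poles. Let $\PP_z$ be the harmonic measure of $\C_+$ at $z$, that is, the Cauchy law with center $\re z$ and width $\im z$. We often use the classical fact that
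\begin{equation}\label{E:Cauchy}
\text{a Herglotz function $f$ maps $\PP_z$ to $\PP_{f(z)}$.}
\end{equation}
A triple is \emph{definite} if its entries are finite nonzero real numbers of the same sign. A triple $m^{(0)}$ of Herglotz functions is \emph{admissible} if it is definite at some real point.

On any cell the average of $A$ over the three rotations has the same fluxes as $A$ and is therefore gauge equivalent to it. We call it the \emph{symmetric gauge} of the cell. Given an admissible $m^{(0)}$, attach to each $0$-cell the $3\times3$ matrix which in the symmetric gauge has the eigenvalue $m^{(0)}_j(z)$ on $(1,\omega^j,\omega^{2j})$, the corners being listed counterclockwise. Let $\K_T(z)$ be the sum of these matrices over the $0$-cells of $T$, where $T$ is a cell or $G$. For the triple
\begin{equation}\label{E:initial}
m^{(0)}_j(z)=2(z-1)+2\cos\frac{F_0+2\pi j}{3}
\end{equation}
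we have $\K_G(z)=\deg\cdot(z-H)$. Other admissible triples are needed only in Sections \ref{S:Cantor} and \ref{S:fractal}.

The \emph{boundary matrix} $M_T(z)$ of an $n$-cell is the Schur complement of $\K_T(z)$ onto its three corners. In the symmetric gauge it is circulant, and we write $m^{(n)}_j(z)$ for its eigenvalue on $(1,\omega^j,\omega^{2j})$. The next lemma is the known decimation formula, written in terms of these eigenvalues.

\begin{lemma}\label{L:recursion}
Put $m=m^{(n)}$, $m'=m^{(n+1)}$ and $\chi_l=\varphi_n/6+\pi l/3$. Then
\begin{equation}\label{E:R}
m'_k=\frac{N_k}{D_k},\qquad N_k=\sum_j\sin^2\chi_{j+k}\;m_{j+1}m_{j+2},\qquad D_k=\sum_j\cos^2\chi_{j+k}\;m_j .
\end{equation}
On $\C_+$ we have $\im m'_k\geq\min_j\im m_j$ and $\im(-1/m'_k)\geq\min_j\im(-1/m_j)$.
\end{lemma}

\begin{proof}
Use the symmetric gauge of an $(n+1)$-cell, and consider functions on its corners and side midpoints which the rotation multiplies by $\omega^k$. In the symmetric gauge of one of the three subcells such a function has boundary values $(x,ye^{i\chi_k},ye^{-i\chi_k})$, because the ratio of the last two is $\omega^ke^{i(F_{n+1}-2F_n)/3}$. With $c_j=\cos(\chi_k-2\pi j/3)$ the sum of the forms of the three subcells is $\sum_jm_j|x+2yc_j|^2$. Eliminating $y$ gives
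\[3m_k'=\sum_j m_j|1+2y_\ast c_j|^2=\frac{\sum_j m_{j+1}m_{j+2}(c_{j+1}-c_{j+2})^2}{\sum_j m_jc_j^2},\qquad y_\ast=-\frac{\sum_j m_jc_j}{2\sum_j m_jc_j^2}.\]
Since $c_j^2=\cos^2\chi_{j+k}$ and $(c_{j+1}-c_{j+2})^2=3(1-c_j^2)$, this is (\ref{E:R}). The first inequality follows from $\sum_j|1+2y_\ast c_j|^2\geq3$. So does the second, because (\ref{E:R}) is invariant under the \emph{duality} $m\mapsto-1/m$, $\varphi\mapsto\varphi+3\pi$.
\end{proof}

Formula (\ref{E:R}) takes definite triples to definite triples, so every $m^{(n)}$ is admissible. It is also invariant under $m(z)\mapsto-m(-z)$, and under reversing the indices together with the sign of $\varphi$. A cyclic shift of $m$, or a change of $\varphi$ by $2\pi$, shifts $m'$ cyclically.

\begin{lemma}\label{L:decay}
On bounded sets $|m^{(n)}_j(z)|^{\pm1}\leq C/|\im z|$, uniformly in $n$. On compact subsets of $\C_+$ we have $|m^{(n)}_j-m^{(n)}_{j+1}|\leq Ce^{-c2^n}$, and the three components converge to the same holomorphic function $m_\infty:\C_+\to\C_+$.
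\end{lemma}

\begin{proof}
The first claim follows from the inequalities in Lemma \ref{L:recursion}. For the second we use an estimate of Combes--Thomas type, \cite{CT}. Let $\K$ be $\K_T(z)$ or a principal submatrix of it. Then $\im\K\geq c$ and $\|\K\|\leq C$, so that $\|1+i\delta\K\|\leq1-c$ for a small $\delta>0$, and
\begin{equation}\label{E:Neumann}
\K^{-1}=-i\delta\sum_{l\geq0}(1+i\delta\K)^l .
\end{equation}
Hence the entries of $\K^{-1}$ decay exponentially in the graph distance. The corners of an $n$-cell are at distance $2^n$, so the off-diagonal entries of $M_T$ are $O(e^{-c2^n})$. By (\ref{E:R}) the differences $m^{(n+1)}_k-m^{(n)}_j$ obey the same bound.
\end{proof}

We define the \emph{dynamical spectrum} to be the closed set
\[\Sigma:=\{E\in\R:\ m^{(n)}(E)\text{ is not definite for any }n\}.\]

\begin{proposition}\label{P:spectrum}\mbox{}
\begin{enumerate}
\item[(i)] For any admissible $m^{(0)}$, the operator $\K_G(E)$ is invertible for all $E\in\R\setminus\Sigma$ outside a set that has no accumulation point in $\R\setminus\Sigma$.
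\item[(ii)] For the triple (\ref{E:initial}) the sets $\sigma(H)$ and $\Sigma$ differ by at most countably many points.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m^{(n)}$ be definite on an open interval. Outside a discrete set of energies, the block of $\K_T(E)$ belonging to the non-corner vertices of an $n$-cell is defined and invertible. The Schur complement of $\K_G(E)$ onto the corners of all $n$-cells is then $\sum_TM_T(E)$, which is bounded and uniformly definite. This proves (i) and shows that $\sigma(H)\setminus\Sigma$ is countable.

Conversely, let $J$ be a bounded open interval disjoint from $\sigma(H)$. Decoupling the three corners of an $n$-cell changes $H$ by an operator of rank at most six. So the Dirichlet problem in the cell has at most six eigenvalues in $J$, and $m^{(n)}$ has at most six poles there. Along a subsequence these poles converge. Away from their limits the Herglotz representation shows that the $m^{(n)}_j$ are locally uniformly bounded near $J$. Hence they converge there to an analytic continuation of $m_\infty$. The triples are eventually definite wherever this continuation is nonzero, so $J\cap\Sigma$ is countable.
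\end{proof}

\section{Circulator coordinates}\label{S:coord}

A triple of distinct points of $\R\cup\{\infty\}$ spans an ideal triangle of the hyperbolic plane. Using its center and its orientation, we can write it in exactly one way as
\[m_j=\re\zeta+\im\zeta\,\tan\Bigl(y+\frac{\pi j}{3}\Bigr)=\frac{\zeta+\overline\zeta e^{2iy}\omega^j}{1+e^{2iy}\omega^j},\qquad\zeta\in\C\setminus\R,\quad y\in\R/\pi\Z.\]
Put $\zeta=ire^{-i\gamma}$ with $r\in\R\setminus\{0\}$ and $|\gamma|<\pi/2$, and let
\[\tau:=6y+3\gamma,\qquad\cs:=\cos\gamma,\qquad\sn:=\sin\gamma .\]
Then $(r,\gamma,\tau)$ are real analytic coordinates, and
\begin{equation}\label{E:coord}
m_j=\mu\Bigl(\frac\tau6+\frac{\pi j}3\Bigr),\qquad\mu(x):=r\,\frac{\sin(x+\gamma/2)}{\cos(x-\gamma/2)} .
\end{equation}
Adding $2\pi$ to $\tau$ shifts the triple cyclically. The function $\mu$ has period $\pi$ and takes its two signs on intervals of lengths $\pi/2\pm\gamma$. Hence
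\begin{equation}\label{E:notdef}
\text{a triple with $|\gamma|<\pi/6$ is not definite.}
\end{equation}
For finite triples put $\det m:=m_0m_1m_2$ and
\begin{equation}\label{E:rho}
\rho(m):=\sum_jm_j(m_{j+1}-m_{j+2})^2=\prod_j(m_j+m_{j+1})-8\det m .
\end{equation}
Expansion in powers of $\omega^j$ gives
\begin{equation}\label{E:Fourier}
m_j=d+2\re(t\omega^j),\qquad m_{j+1}m_{j+2}=d^2-|t|^2-2\re(\zeta t\omega^j),
\end{equation}
where
\begin{equation}\label{E:dt}
d=\frac{r\sin(3y+\gamma)}{\cos3y},\qquad t=-\frac{ir\cs\, e^{-iy}}{\cos3y},\qquad\zeta=d-\frac{\overline t^{\,2}}{t}.
\end{equation}
From these formulas one obtains
\begin{equation}\label{E:invariants}
\rho=18|t|^2r\sn,\qquad\sqrt3\prod_j|m_j-m_{j+1}|=18|t|^2|r|\cs,\qquad\det m=-r^3\,\frac{\sin\frac{\tau+3\gamma}2}{\cos\frac{\tau-3\gamma}2}.
\end{equation}
The \emph{circulators} are the triples with $\gamma=0$. For them a Cayley transform of the boundary matrix is a multiple of a cyclic permutation.

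We now express the map (\ref{E:R}) in these coordinates. Write $\varphi=\varphi_n$ and
\begin{gather*}
\theta:=\tau-\varphi,\qquad \eta_k:=e^{i(\theta-2\pi k)/3},\qquad\xi_k:=\frac\tau2-\arg(1-\cs\eta_k),\\
w:=1-\cs e^{i\theta},\qquad P:=w+\sn^2e^{i(\tau+\gamma)},\qquad Q:=w-\sn^2e^{i(\tau-\gamma)} .
\end{gather*}
Note that $\prod_k(1-\cs\eta_k)=1-\cs^3e^{i\theta}$ differs from $w$ by at most $\sn^2$.

\begin{lemma}\label{L:map}\mbox{}
\begin{enumerate}
\item[(i)] With $\Lambda_k=3r|1-\cs\eta_k|/(2\cos3y)$ we have
\[D_k=\Lambda_k\sin(\xi_k-\gamma/2),\qquad N_k=-r\Lambda_k\cos(\xi_k+\gamma/2),\qquad m_k'=\mu(\xi_k+\pi/2).\]
\item[(ii)] If $|w|\neq\sn^2$, then the $m_k'$ are distinct, $\zeta'=\zeta P/Q$, and
\begin{equation}\label{E:tan}
\tan\gamma'=\tan\gamma\cdot\frac{|w|^2+\sn^4-2\sn(\sin\tau-\cs\sin\varphi)}{|w|^2-\sn^4}.
\end{equation}
\item[(iii)] If $|\gamma|$ is small, $\theta\not\equiv0$ and $|\gamma|\leq\|\theta\|$, then $r'=r(1+O(\gamma^2/\|\theta\|))$ and
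\begin{align*}
\gamma'&=\gamma-\gamma^2h(\theta,\varphi)+O(|\gamma|^3/\|\theta\|),\qquad h(\theta,\varphi):=\cos\varphi\,\cot\tfrac\theta2-\sin\varphi,\\
\tau'&\equiv2\tau+\varphi-\tfrac32\gamma^2\cot\tfrac\theta2+O(|\gamma|^3/\|\theta\|).
\end{align*}
The functions $\gamma'-\gamma$ and $\tau'-2\tau$ do not depend on $r$, and their first partial derivatives in $(\gamma,\tau)$ are $O(|\gamma|/\|\theta\|)$.
\end{enumerate}
By continuity, (ii) and (iii) also apply when an entry of $m$ is infinite.
\end{lemma}

\begin{proof}
By (\ref{E:Fourier}),
\[\tfrac23D_k=d+\re(e^{2i\chi_k}\overline t),\qquad\tfrac23N_k=d^2-|t|^2+\re(e^{2i\chi_k}\overline{\zeta t}).\]
Insert (\ref{E:dt}), and use $d^2-|t|^2=-r^2\cos(3y+2\gamma)/\cos3y$ and $e^{i(y+2\chi_k)}=e^{i(\tau-\gamma)/2}\overline{\eta_k}$. This gives
\[\tfrac23D_k=\frac{r\im[e^{i(\tau-\gamma)/2}(1-\cs\overline{\eta_k})]}{\cos3y},\qquad\tfrac23N_k=-\frac{r^2\re[e^{i(\tau+\gamma)/2}(1-\cs\overline{\eta_k})]}{\cos3y},\]
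which is (i). Consequently $m_k'=(\zeta+\overline\zeta\sigma_k)/(1+\sigma_k)$ with
\[\sigma_k=-e^{i(\tau-\gamma)}\frac{1-\cs\overline{\eta_k}}{1-\cs\eta_k}=-e^{i(\tau-\gamma)}\frac{\sn^2+e^{i\theta}\overline w\,\overline{\eta_k}}{w+\sn^2e^{i\theta}\overline{\eta_k}} .\]
The second equality follows by clearing denominators and using $\eta_k^3=e^{i\theta}$. Since $\overline\zeta=-e^{2i\gamma}\zeta$, we arrive at
\[m_k'=\frac{\zeta P+\overline{\zeta P}\,\lambda\omega^k}{Q+\overline Q\,\lambda\omega^k},\qquad\lambda=-e^{i(\tau-\gamma+2\theta/3)} .\]
So $\zeta'=\zeta P/Q$ and $e^{2iy'}=\lambda\overline Q/Q$. The rest of (ii) follows from
\[e^{-i\gamma}P\overline Q=\cs(|w|^2-\sn^4)-i\sn\bigl(|w|^2+\sn^4-2\sn(\sin\tau-\cs\sin\varphi)\bigr).\]
In the situation of (iii), $P/(1-e^{i\theta})$ and $Q/(1-e^{i\theta})$ have the form $1+\gamma^2f/(1-e^{i\theta})$ with $f$ smooth in $(\gamma,\tau,\varphi)$. Their arguments $u_+$ and $u_-$ satisfy
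\[u_\pm=\gamma^2\,\frac{\cos(\theta/2)\pm2\cos(\varphi+\theta/2)}{4\sin(\theta/2)}+O(|\gamma|^3/\|\theta\|).\]
The formulas for $\zeta'$ and $y'$ say that $\gamma'=\gamma-u_++u_-$ and $\tau'\equiv2\tau+\varphi-3(u_++u_-)$. This proves (iii).
\end{proof}

We write $r_n,\gamma_n,\tau_n,\theta_n,w_n,\rho_n$ for the quantities belonging to $m^{(n)}$ and $\varphi_n$.

\section{Cantor spectrum}\label{S:Cantor}

The following theorem is our main result. It requires no assumption on the fluxes.

\begin{theorem}\label{T:main}
For every admissible $m^{(0)}$ and every real sequence $(\varphi_n)_n$ the set $\Sigma$ is nowhere dense.
\end{theorem}

Together with Proposition \ref{P:spectrum} (i) it has the following consequence.

\begin{corollary}\label{C:Cantor}
For every hierarchical field, and in particular for every uniform field, the spectrum of $H$ is nowhere dense.
\end{corollary}

Throughout the section we assume, for a contradiction, that $\Sigma$ contains an open interval $I$. Then no $\rho_n$ vanishes identically. Indeed, otherwise (\ref{E:rho}) would force the components of $m^{(n)}$ to coincide on an interval where the triple is definite. They would then coincide everywhere, and $\Sigma$ would be discrete.

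Neither duality nor the omission of finitely many levels changes $\Sigma$. We may therefore assume one of the following.
\begin{enumerate}
\item[(I)] $\varphi_n\not\equiv0$ for infinitely many $n$, and $\varphi_n\not\equiv\pi$ for infinitely many $n$.
\item[(II)] $\varphi_n\equiv0$ for all $n$.
\end{enumerate}
At most one of the six numbers $\sin^2\chi_l$, $\cos^2\chi_l$ vanishes. A sine vanishes exactly if $\varphi\equiv0$, and a cosine exactly if $\varphi\equiv\pi$. In these two cases (\ref{E:R}) reads, up to the order of the $m_j'$,
\begin{equation}\label{E:special}
\frac3{m_j'}=\frac1{m_j}+\frac4{m_{j+1}+m_{j+2}}\qquad\text{and}\qquad3m_j'=m_j+\frac4{1/m_{j+1}+1/m_{j+2}},
\end{equation}
respectively. Poles of Herglotz functions cannot cancel in a sum. So zeros persist to the next level if $\varphi\equiv0$, and poles persist if $\varphi\equiv\pi$.

\begin{lemma}\label{L:patterns}
Let $E\in I$, and let $u,v$ denote finite nonzero real numbers. Up to order,
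\begin{enumerate}
\item[(a)] $m^{(n)}(E)$ is none of $(0,0,0)$, $(\infty,\infty,\infty)$, $(0,0,u)$, $(\infty,\infty,u)$, and it is not $(0,u,v)$ or $(\infty,u,v)$ with $uv>0$;
\item[(b)] $m^{(n)}(E)\neq(u,\infty,0)$;
\item[(c)] $m^{(n)}(E)=(\infty,\infty,0)$ only if $\varphi_l\equiv0$ for all $l\geq n$, and $m^{(n)}(E)=(0,0,\infty)$ only if $\varphi_l\equiv\pi$ for all $l\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the triple would be definite on one side of $E$. In (b) we would get $m_k'(E)=u\sin^2\chi_{k+2}/\cos^2\chi_{k+1}$, and this triple is definite or excluded by (a). If $m(E)=(\infty,\infty,0)$, then $N_k$ has a double pole unless $\sin\chi_{k+2}=0$, whereas $D_k$ has at most a simple pole. By (a) this forces $\varphi_n\equiv0$ and $m'(E)=(\infty,\infty,0)$ up to order. Induction and duality give (c).
\end{proof}

Call a point of $I$ a zero (or pole) \emph{of level $n$} if it is a zero (or pole) of a component of $m^{(n)}$. In case (I) only one component is involved at each such point. Elsewhere in $I$ the number of negative components is one or two. It drops at a zero and rises at a pole, so zeros and poles alternate. An open interval between a zero and an adjacent pole will be called an \emph{arc of level $n$}. The next lemma is the key step.

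\begin{lemma}\label{L:key}
In case (I) every arc of level $n$ contains a point at which $\rho_n\det m^{(n)}\leq0$.
\end{lemma}

\begin{proof}
Call a real triple \emph{outer} if it has entries of both signs and $\rho\det m>0$. Up to order and a scalar factor, a triple with nonzero entries of both signs is $(1,-p,-q)$ with $p\geq q>0$. If $p=q$, then $\rho<0$. Otherwise
\[\rho(1,-p,-q)=(p+1)(q+1)(p-q)\Psi(p,q),\qquad\Psi(p,q):=\frac{p-1}{p+1}+\frac{1-q}{1+q}-\frac{p+q}{p-q}.\]
So the triple is outer exactly if $p>q$ and $\Psi>0$. In this case $p>1>q$, and (\ref{E:invariants}) gives $\sqrt3\tan|\gamma|=\Psi(p,q)<1$. The function $\Psi$ increases in $p$ and decreases in $q$.

Suppose that $m^{(n)}$ is outer on the whole of an arc $J_n$.

\emph{Step 1: an arc of level $n+1$.} By the symmetries of (\ref{E:R}) we may assume in Steps 1 and 2 that two components are negative on $J_n$ and that $r>0$. The left endpoint of $J_n$ is then a pole and the right endpoint is a zero. By (\ref{E:invariants}) we have $0<\gamma<\pi/6$ and, after a cyclic shift, $-\pi+3\gamma<\tau<-3\gamma$. Hence $\Lambda_k>0$. Since $|\arg(1-\cs\eta_k)|\leq\pi/2-\gamma$, we also have $-\pi+\frac52\gamma<\xi_k<\frac\pi2-\frac52\gamma$. Lemma \ref{L:map} (i) therefore gives
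\begin{equation}\label{E:zones}
D_k\geq0\iff\xi_k\geq\frac\gamma2,\qquad N_k\geq0\iff\xi_k\leq-\frac\pi2-\frac\gamma2 .
\end{equation}
These two conditions exclude each other. Let $a$ be the number of $k$ with $D_k>0$, and $b$ the number with $N_k>0$. Away from zeros and poles of level $n+1$, the sum $a+b$ counts the negative components of $m'$ and so equals $1$ or $2$. On $J_n$ the functions $D_k$ increase, and the functions $N_k/\det m=\sum_j\sin^2\chi_{j+k}/m_j$ decrease. Thus $a$ can only rise and $b$ can only drop. By Lemma \ref{L:patterns} they change one unit at a time and never together.

Near the left endpoint all $D_k$ are negative, with at most one exception. The exception requires $\varphi_n\equiv\pi$. The endpoint is then a pole of level $n+1$, so that $a+b=2$ next to it. Hence $(a,b)$ starts at $(0,1)$, $(0,2)$ or $(1,1)$. In the same way it ends at $(1,0)$, $(2,0)$ or $(1,1)$, the last only if $\varphi_n\equiv0$ and the right endpoint is a zero of level $n+1$. It follows that $(a,b)=(1,1)$ on some arc $J_{n+1}\subset J_n$ of level $n+1$. A common endpoint of $J_n$ and $J_{n+1}$ is either a pole of both levels, with $\varphi_n\equiv\pi$, or a zero of both levels, with $\varphi_n\equiv0$.

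\emph{Step 2: $|\gamma|$ increases.} Fix a point of $J_{n+1}$. By (\ref{E:zones}) the $\xi_k$ can be named so that
\[\xi_-<-\frac\pi2-\frac\gamma2<\xi_\ast<\frac\gamma2<\xi_+ .\]
The derivative of $x\mapsto-\arg(1-\cs e^{ix})$ is at least $-\cs/(1+\cs)$. Therefore
\[\xi_{k}-\xi_{k-1}\leq\frac\pi3-\delta\quad\text{for all }k,\qquad\delta:=\frac\pi3\,\frac{1-\cs}{1+\cs}.\]
Running through the indices cyclically, we must descend across each of the two gaps between the ordered values. So both gaps are at most $\pi/3-\delta$, and
\begin{equation}\label{E:chain}
\frac\gamma2<\xi_+\leq\xi_\ast+\frac\pi3-\delta,\qquad\xi_\ast+\frac{2\pi}3+\delta\leq\xi_-+\pi<\frac\pi2-\frac\gamma2 .
\end{equation}
In particular $\gamma<\pi/6-2\delta$.

The $\pi$-periodic function $\nu(\xi)=\mu(\xi+\pi/2)$ is positive at $\xi_\ast$. On $(\gamma/2,\pi/2-\gamma/2)$ it is negative and satisfies
\[(\log|\nu|)'=-\tan(\xi+\gamma/2)-\cot(\xi-\gamma/2)\leq-2 .\]
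By (\ref{E:coord}) the triple $(\nu(\xi_\ast+\pi l/3))_{l=0,1,2}$ has the same $r$ and $\gamma$ as $m$. By (\ref{E:chain}) it equals $\nu(\xi_\ast)(1,-p,-q)$ with $p>q>0$. So it is outer, and $\Psi(p,q)=\sqrt3\tan\gamma$. Up to order, $m'=(\nu(\xi_\ast),\nu(\xi_+),\nu(\xi_-))$, which equals $\nu(\xi_\ast)(1,-p',-q')$ with $p'\geq e^{2\delta}p$ and $q'\leq e^{-2\delta}q$. Hence $m'$ is outer, and
\begin{equation}\label{E:progress}
\sqrt3\tan|\gamma'|\geq\Psi(e^{2\delta}p,e^{-2\delta}q)>\Psi(p,q)=\sqrt3\tan|\gamma| .
\end{equation}

\emph{Step 3.} By induction we obtain arcs $J_n\supset J_{n+1}\supset\cdots$. In case (I) no endpoint persists forever, so there is a point $E$ in all of them. The numbers $|\gamma_l(E)|$ increase with $l$. Hence $\delta$ stays above some $\delta_0>0$, and $|\gamma_l(E)|<\pi/6-2\delta_0$. Since $\Psi(p,q)\to1$ as $(p,q)\to(\infty,0)$, the numbers $\min(p,1/q)$ in (\ref{E:progress}) stay in a bounded subset of $(1,\infty)$. So one of the first two terms of $\Psi$ gains a fixed amount at each step. This contradicts $\Psi<1$.
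\end{proof}

Fix $[E_1,E_2]\subset I$, and let $\mathbb D$ be the open disc with this diameter.

\begin{lemma}\label{L:divide}
There are meromorphic functions $g_n$ such that $\rho_n/g_n$ is holomorphic in $\mathbb D$ and, with $C$ independent of $n$,
\begin{equation}\label{E:g}
\bigl|\log|g_n(z)|\bigr|\leq C+C\bigl|\log|\im z|\bigr|\quad\text{on }\mathbb D,\qquad\int_{E_1}^{E_2}\bigl|\log|g_n(E)|\bigr|\,dE\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Consider case (I). Let $e_0<\dots<e_N$ be the zeros and poles of level $n$ in $[E_1,E_2]$, and let $\Pi(z)$ be the product of $(z-e_l)^2$ over the poles among them. Then $\Pi\rho_n$ is holomorphic near $[E_1,E_2]$. The sign of $\det m^{(n)}$ alternates from arc to arc. So by Lemma \ref{L:key} there are points $a_l\in(e_{l-1},e_l)$ at which $\Pi\rho_n$ has weakly alternating signs.

It follows that $\Pi\rho_n$ has zeros $x_l\in[a_l,a_{l+1}]$, $1\leq l<N$, none listed more often than its multiplicity. To see this, add a small multiple of a polynomial with strictly alternating signs at the $a_l$, and apply Hurwitz's theorem. Put
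\[g_n(z):=\Pi(z)^{-1}\prod_l(z-x_l),\]
where empty products equal one. Then $\rho_n/g_n$ is holomorphic in $\mathbb D$. Let $v(x)$ be the number of zeros minus the number of poles of $g_n$ in $[E_1,x]$, with multiplicities. Every second $e_l$ is a pole and $e_{l-1}<x_l<e_{l+1}$, so $|v|$ is bounded by an absolute constant. Now
\[\log|g_n(z)|=v(E_2)\log|z-E_2|+\re\int_{E_1}^{E_2}\frac{v(x)\,dx}{z-x}.\]
This gives the first bound in (\ref{E:g}). The second follows because the Hilbert transform is bounded on $L_2(\R)$.

In case (II) put $g_n:=\prod_j(m^{(n)}_j+m^{(n)}_{j+1})$. The three factors are Herglotz functions, and (\ref{E:g}) follows from Lemmas \ref{L:recursion} and \ref{L:decay} and from (\ref{E:Cauchy}). By (\ref{E:rho}) it remains to show that $\det m^{(n)}/g_n$ has no pole in $I$.

We first observe that at a point of $I$ a triple $(0,u,v)$ with $1/u$ and $1/v$ finite must satisfy $1/u+1/v=0$. Indeed, by (\ref{E:special}) the zero persists, while $1/u+1/v$ is multiplied by $5/3$ and $|1/u-1/v|$ is unchanged. If the sum is nonzero, then eventually $uv>0$, contrary to Lemma \ref{L:patterns} (a).

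Next suppose that $g_n(E)=0$ while the entries of $m^{(n)}(E)$ are finite and nonzero, say $m^{(n)}(E)=(q,u,-u)$. If $q=\pm u$, the next triple has two zeros, contrary to Lemma \ref{L:patterns}. Otherwise it has one zero, and the reciprocals of its other entries add up to $\frac83q/(q^2-u^2)\neq0$, which we have just excluded.

By Lemma \ref{L:patterns} the remaining possibilities are $(0,u,v)$, $(\infty,u,v)$ and $(\infty,\infty,0)$. At such points $\det m^{(n)}$ has order $1$, $-1$, $-1$, respectively, and $g_n$ has order at most $1$, $-1$, $-3$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas \ref{L:decay} and \ref{L:divide} the holomorphic functions $f_n=\rho_n/g_n$ satisfy $|f_n(z)|\leq C|\im z|^{-C}$ on $\mathbb D$. On a circle with real diameter $[a,b]$ we have $|(z-a)(z-b)|=(b-a)|\im z|$. Multiplying by a power of $(z-a)(z-b)$ and using the maximum principle, we see that the $f_n$ are locally uniformly bounded in $\mathbb D$. On a fixed closed disc in $\mathbb D\cap\C_+$ we have $|f_n|\leq Ce^{-c2^n}$, by (\ref{E:rho}) and Lemma \ref{L:decay}. By the two constants theorem the same bound holds, with other constants, on a real interval $I'\subset\mathbb D$.

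By (\ref{E:g}), (\ref{E:Cauchy}) and the Borel--Cantelli lemma, almost every $E\in I'$ satisfies, for all large $n$,
\[0<|\rho_n(E)|\leq e^{-c2^n},\qquad n^{-2}\leq|m^{(n)}_j(E)|\leq n^2,\qquad|D_k(E)|\geq n^{-2},\]
where $D_k$ is formed at level $n$. Fix such an $E$. The entries of $m^{(n)}(E)$ have both signs. They are distinct for large $n$, because $\rho(u,u,v)=2u(u-v)^2$. Both triples in (\ref{E:Fourier}) have entries of both signs, so $|t|$ and $|\zeta t|$ lie between $n^{-C}$ and $n^C$. By (\ref{E:invariants}) we get
\begin{equation}\label{E:toofast}
0<|\gamma_n|\leq e^{-c2^n}.
\end{equation}
On the other hand $|D_k|\leq|\Lambda_k|=3|t||1-\cs\eta_k|/(2\cs)$. Hence $|1-\cs\eta_k|\geq n^{-C}$ for each $k$, and so $|w_n|\geq n^{-C}$. Now (\ref{E:tan}) shows that $\tan\gamma_{n+1}/\tan\gamma_n\to1$, which contradicts (\ref{E:toofast}).
\end{proof}

\section{Hausdorff dimension}\label{S:dim}

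In this section and the next, $m^{(0)}$ is the triple (\ref{E:initial}). If $\alpha,\beta\in\pi\Z$, the spectrum is, up to a countable set, a polynomial preimage of a real hyperbolic Cantor set, \cite{CG, T98}, and so has dimension less than one. Any other value of $\alpha$ changes this.

\begin{theorem}\label{T:dim}
For the $(\alpha,\beta)$-field with $\alpha\notin\pi\Z$, the spectrum of $H$ is the union of a Cantor set of Hausdorff dimension one and an at most countable set.
\end{theorem}

We shall find many orbits that stay close to the circulators. The first lemma provides one that stays on them.

\begin{lemma}\label{L:marginal}
Consider a hierarchical field with $F_0\notin\pi\Z$, and let $E_0=1+\frac12\cos F_0$. For every $n$ the entries of $m^{(n)}(E_0)$ are distinct, $\gamma_n(E_0)=0$ and $\frac{d\tau_n}{dE}(E_0)\neq0$. The slopes $\kappa_n=\frac{d\gamma_n}{d\tau_n}(E_0)$ lie in $(0,\frac13]$, and they tend to zero unless $\varphi_n\equiv\pi$ for all $n$.
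\end{lemma}

\begin{proof}
At level zero $d=2(E-1)$ and $t=e^{iF_0/3}$. By (\ref{E:dt}) we have $\zeta=2(E-1)-e^{-iF_0}$ and
\begin{equation}\label{E:tau0}
\tau_0\equiv\pi-2F_0+3\gamma_0 .
\end{equation}
This gives the claims for $n=0$, with $\kappa_0=1/3$. If they hold for $n$, then Lemma \ref{L:map} (iii) applies in a punctured neighborhood of $E_0$. It shows that $m^{(n+1)}(E_0)$ is a circulator with $\tau_{n+1}(E_0)\equiv2\tau_n(E_0)+\varphi_n$, so the coordinates of $m^{(n+1)}$ are analytic at $E_0$. If $\theta_n(E_0)\not\equiv0$, it gives $d\tau_{n+1}/d\tau_n=2$ and $\kappa_{n+1}=\kappa_n/2$. If $\theta_n(E_0)\equiv0$, it gives
\[\frac{d\tau_{n+1}}{d\tau_n}=2-3\kappa_n^2,\qquad\kappa_{n+1}=\kappa_n\,\frac{1-2\kappa_n\cos\varphi_n}{2-3\kappa_n^2}.\]
The function $(1+2\kappa)/(2-3\kappa^2)$ increases from $1/2$ to $1$ on $[0,\frac13]$. Hence $0<\kappa_{n+1}\leq\kappa_n$, with equality only if $\kappa_n=1/3$ and $\varphi_n\equiv\pi$. After one strict inequality the decay is geometric.
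\end{proof}

For the rest of the section we assume (\ref{E:uniform}) with $\alpha\notin\pi\Z$. A compact interval of energies is an \emph{$(n,\ell,\varepsilon)$-interval} if $\tau_n$ maps it diffeomorphically onto an interval of length $\ell$, and $0<\gamma_n\leq\varepsilon$ and $|d\gamma_n/d\tau_n|\leq1$ on it. By Lemma \ref{L:map} (iii), wherever $\gamma_n/\|\theta_n\|$ is small, this slope bound passes to the next level and
\begin{equation}\label{E:expansion}
d\tau_{n+1}/d\tau_n=2+O(\gamma_n/\|\theta_n\|).
\end{equation}
We compare the dynamics with the \emph{linear model} $\tau_{n+1}=2\tau_n+\varphi_n$, which by (\ref{E:uniform}) is the same as $\theta_{n+1}=2\theta_n-\varphi_n$.

\begin{lemma}\label{L:start}
For all $\ell\in(0,1]$ and $\varepsilon>0$ there is an $(n,\ell,\varepsilon)$-interval for some $n$.
\end{lemma}

\begin{proof}
Let $\kappa<\varepsilon/2$ be small. By Lemma \ref{L:marginal} there is an $(n,\lambda,\kappa\lambda)$-interval close to $E_0$, for some $n$ and some $\lambda<\ell$. In the linear model at most $10+2^{10}\lambda/2\pi<174$ points of its image satisfy $\theta_{n+j}\equiv0$ for some $0\leq j<10$. So the image has a subinterval of length $3\cdot2^{-10}\lambda$ on which all these $\|\theta_{n+j}\|$ are at least $2^{-10}\lambda$. During these ten steps the true angles differ from the linear ones by $O(\kappa^2\lambda)$, and $\gamma$ changes by a factor $1+O(\kappa)$. We obtain an $(n+10,2\lambda,2\kappa\lambda)$-interval. Repeat this until the length first reaches $\ell$, and pass to a subinterval.
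\end{proof}

By Lemma \ref{L:map} (iii) each step increases $1/\gamma$ by approximately $h(\theta,\varphi)$. We show that in the linear model the sum of these increments is positive on sufficiently many intervals. Given any $\varphi_0\in\R$, put
\[\varphi_j=4^j\varphi_0,\qquad\theta_0(x)=x,\qquad\theta_{j+1}=2\theta_j-\varphi_j,\qquad S_L(x)=\sum_{j<L}h(\theta_j(x),\varphi_j).\]

\begin{lemma}\label{L:model}
There are $\ell\in(0,\frac19]$, $c>0$ and $L_0$, independent of $\varphi_0$, with the following property. For $L\geq L_0$, every interval $J$ of length $\ell$ contains at least $cL^{-2}2^L$ disjoint intervals of length $3\ell2^{-L}$ on which $S_L\geq2$ and $\|\theta_j\|\geq2^{-L}$ for all $j<L$.
\end{lemma}

\begin{proof}
We take $\ell$ small, then an integer $k_0$ large, and then $L$ large.

\emph{Step 1: a dominant level.} We have $\max(|\cos\varphi|,|\cos4\varphi|)\geq0.3$ for every $\varphi$. Let $k$ maximize $(1.1)^{-j}|\cos\varphi_j|$ over $j\geq k_0$. Then $k\leq k_0+13$, $|\cos\varphi_k|\geq1/4$, and
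\begin{equation}\label{E:dominant}
|\cos\varphi_{k+j}|\leq(1.1)^j|\cos\varphi_k|,\qquad j\geq0 .
\end{equation}

\emph{Step 2: a new pole.} We claim that the middle half of $J$ contains a point $x_\ast$ with $\theta_k(x_\ast)\equiv0$ and $\|\theta_j(x_\ast)\|\geq2^{-k}$ for all $j<k$. List the solutions of $\theta_k\equiv0$ in increasing order as $x_l$, $l\in\Z$. For $1\leq j\leq k$ let $B_j$ be the set of $l$ with $\|\theta_{k-j}(x_l)\|<2^{-k}$. It is empty or a residue class modulo $2^j$.

The sets $B_1,B_2,B_3$ cannot all be nonempty and pairwise disjoint. Suppose they are, and compute modulo $2\pi$ up to errors $O(2^{-k})$. For $l\in B_2$ the angle $\theta_{k-1}(x_l)$ equals both $-\varphi_{k-2}$ and $\pi$. For $l\in B_3$ the angle $\theta_{k-2}(x_l)$ equals both $-\varphi_{k-3}$ and $\pi$. This contradicts $\varphi_{k-2}=4\varphi_{k-3}$.

Hence $B_1\cup B_2\cup B_3$ has density at most $3/4$. Of the $N\geq\ell2^k/4\pi-1$ points $x_l$ in the middle half of $J$, at most $\frac78N+k+8$ have their index in some $B_j$. For large $k_0$ this proves the claim.

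\emph{Step 3: comparison of tails.} Let $z=x_\ast+i2^{-k}L^{-2}$, and let $\varsigma$ be the sign of $\cos\varphi_k$. Let $f_\pm$ be the sum of $|\cos\varphi_j|\cot(\theta_j/2)$ over those $j\in[k,L)$ for which $\pm\varsigma\cos\varphi_j>0$. By (\ref{E:Cauchy}), under $\PP_z$ the function $f_\pm$ has a Cauchy law with center $\re f_\pm(z)$ and width $b_\pm=|\im f_\pm(z)|$, unless it is an empty sum. Since $|\cot(u/2)|\leq1+2/\im u$ on $\C_+$, we have $|f_\pm(z)|\leq5L^2$. The term $j=k$ gives $b_+\geq2L^2|\cos\varphi_k|$.

The term $j=k+1$ belongs to $f_-$ only if $\|\varphi_k\|\geq\pi/8$. It is then bounded at $z$, since $\theta_{k+1}(x_\ast)\equiv-\varphi_k$. So by (\ref{E:dominant}),
\[b_-\leq2L^2|\cos\varphi_k|\sum_{j\geq2}(0.55)^j+L+C .\]
The series is less than $0.7$, and therefore $b_+-b_-\geq L^2/10$. For large $\lambda$ we obtain
\[\PP_z\bigl(\varsigma f_+>(\lambda+2)L^2\bigr)-\PP_z\bigl(\varsigma f_->\lambda L^2\bigr)=\frac{b_+-b_-}{\pi\lambda L^2}+O(\lambda^{-2}).\]
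Fixing $\lambda$, we find an absolute constant $c_1>0$ such that $\varsigma(f_+-f_-)>2L^2$ with probability at least $c_1$.

\emph{Step 4: intervals.} With probability $1-o(1)$ as $L\to\infty$ we have $|x-x_\ast|\leq4^{-k}$. In this case $\|\theta_j(x)\|\geq2^{-k-1}$ for $j<k$, and $S_L=\varsigma(f_+-f_-)+O(L)$. For $j\geq k$ the law of $\theta_j$ modulo $2\pi$ has density at most $C\max(1,2^{k-j}L^2)$. So the inequalities
\begin{equation}\label{E:margin}
\|\theta_j(x)\|\geq\sqrt\ell\;2^{(j-L)/3},\qquad j<L,
\end{equation}
all hold outside a set of probability $C\sqrt\ell+o(1)$, with an absolute constant $C$. Choose $\ell$ so that $C\sqrt\ell\leq c_1/4$. Then the points with $|x-x_\ast|\leq4^{-k}$, (\ref{E:margin}) and $S_L(x)\geq L^2$ have probability at least $c_1/2$, and hence Lebesgue measure at least $cL^{-2}$.

On an interval of length $3\ell2^{-L}$ centered at such a point, (\ref{E:margin}) holds up to a factor two. So $S_L$ varies there by at most $C\sum_{j<L}2^{(j-L)/3}\leq C$. A maximal disjoint family of these intervals has the required properties.
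\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}]
Fix $\ell$ and a large $L$ as in Lemma \ref{L:model}, and let $\varepsilon$ be small, depending on $L$. Given an $(n,\ell,\varepsilon)$-interval, apply the lemma to its image under $\theta_n$, with $\varphi_n$ in place of $\varphi_0$. On each resulting subinterval, Lemma \ref{L:map} (iii) and (\ref{E:expansion}) give
\[\frac1{\gamma_{n+L}}=\frac1{\gamma_n}+S_L+O_L(\varepsilon)\geq\frac1{\gamma_n},\qquad\frac{d\tau_{n+L}}{d\tau_n}=2^L(1+O_L(\varepsilon)),\]
and the slope bound persists. So the middle part of each subinterval is an $(n+L,\ell,\varepsilon)$-interval. There are at least $cL^{-2}2^L$ of them, and their images under $\tau_n$ are separated by at least $\ell2^{-L-1}$.

Start from Lemma \ref{L:start} and iterate, keeping the same number of intervals at each step. The intervals of generation $l$ are separated by at least $c'2^{-l(L+1)}$, with $c'$ independent of $l$. By the mass distribution principle, \cite[Chapter 4]{Fa}, the limit set has dimension at least $\log(cL^{-2}2^L)/\log2^{L+1}$. It lies in $\Sigma$, by (\ref{E:notdef}) and because definiteness is inherited by later levels. Letting $L\to\infty$, we see that $\Sigma$ has dimension one. The theorem now follows from Proposition \ref{P:spectrum} (ii), Corollary \ref{C:Cantor} and the Cantor--Bendixson theorem.
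\end{proof}

\section{Absolutely continuous spectrum}\label{S:ac}

If $\varphi=\pi/2$, the function $h(\cdot,\varphi)$ has no pole and equals $-1$. The circulators then attract a set of energies of positive measure.

\begin{theorem}\label{T:ac}\mbox{}
\begin{enumerate}
\item[(i)] For every hierarchical field on the one-sided lattice, the absolutely continuous part of the spectral measure of $\delta_o$ is equivalent to Lebesgue measure on $\sigma(H)$.
\item[(ii)] If every cell of every level has flux $-\pi/2$, so that every hole has flux $\pi$, then $\sigma(H)$ is a nowhere dense set of positive Lebesgue measure. In particular, on the one-sided lattice $H$ has nonempty absolutely continuous spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{E:Neumann}) and Lemma \ref{L:decay},
\[\K_G(z)^{-1}(o,o)=\lim_nM_{T_n}(z)^{-1}(o,o)=1/m_\infty(z).\]
So the Borel transform of the spectral measure of $\delta_o$ is a positive multiple of $-1/m_\infty$. The bounded harmonic function $\sum_j\arg m^{(n)}_j$ takes values in $[0,3\pi]$, and its boundary value is $\pi$ or $2\pi$ almost everywhere on $\Sigma$. In the limit we obtain
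\[\pi\PP_z(\Sigma)\leq3\arg m_\infty(z)\leq3\pi-\pi\PP_z(\Sigma).\]
For almost every $E\in\Sigma$ the boundary value $m_\infty(E+i0)$ is finite and nonzero, and its argument therefore lies in $[\pi/3,2\pi/3]$. Together with Proposition \ref{P:spectrum} (ii) this proves (i).

In (ii) we have $\varphi_n=\pi/2$ for all $n$. It suffices to show that $\Sigma$ has positive measure.

\emph{Step 1: a starting interval.} Lemma \ref{L:marginal} applies with $E_0=1$. By (\ref{E:tau0}) we have $\tau_0(1)\equiv0$, $\tau_1(1)\equiv\pi/2$ and $\tau_n(1)\equiv-\pi/2$ for $n\geq2$. Near $(\gamma,\tau)=(0,-\pi/2)$, where $\theta\equiv\pi$, the map is analytic and satisfies
\[r'=r(1+O(\gamma^2)),\qquad\gamma'=\gamma+O(\gamma^2),\qquad\tau'+\tfrac\pi2=2(\tau+\tfrac\pi2)+O(\gamma^2).\]
These estimates and (\ref{E:coord}) extend to complex arguments. Fix a small $\delta>0$ and let $N\to\infty$. For $|z-1|\leq2\delta2^{-N}$ we get
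\[r_N(z)\to r_2(1),\quad\gamma_N(z)=(1+o(1))\gamma_2(z),\quad\tau_N(z)+\tfrac\pi2=2^{N-2}\tfrac{d\tau_2}{dE}(1)\,(z-1)+o(1).\]
From now on let $z=1+i\delta2^{-N}$. Up to cyclic shifts, $m^{(N)}(z)$ converges to a triple of nonreal numbers. By Lemma \ref{L:recursion}, all $m^{(n)}_j(z)$ with $n\geq N$ then lie in a compact subset of $\C_+$ that does not depend on $N$. Since $\gamma_2$ has a simple zero at $1$, there is one of the two intervals $J=1\pm[\delta2^{-N},2\delta2^{-N}]$ on which $Y_N\geq R:=c2^N$, where $Y_n:=-\cot\gamma_n$. The number $\PP_z(J)>0$ does not depend on $N$.

\emph{Step 2: resonances are rare.} Let $B_n$ be the set of energies at which the entries of $m^{(n)}$ are finite, nonzero and distinct. We claim that
\begin{equation}\label{E:rare}
\PP_z(B_n\cap\{|w_n|\leq\lambda\})\leq C\lambda,\qquad n\geq N,\quad\lambda>0,
\end{equation}
with $C$ independent of $N$. We may assume that $\lambda$ is small. If $|w|\leq\lambda$, then $\sn^2\leq2(1-\cs)\leq2\lambda$, and $\tau$ is close to $\pi/2$ modulo $2\pi$. Moreover $\prod_k|1-\cs\eta_k|\leq3\lambda$, so $|1-\cs\eta_k|\leq C\lambda$ for some $k$. By Lemma \ref{L:map} (i) and (\ref{E:invariants}),
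\[|D_k|\leq C|r|\lambda,\qquad|N_k/\det m|\leq C\lambda/|r| .\]
One of these two numbers is thus at most $C\lambda$. Both $D_k$ and $-N_k/\det m$ are Herglotz functions whose values at $z$ lie in a fixed compact subset of $\C_+$. So (\ref{E:rare}) follows from (\ref{E:Cauchy}).

Put $R_n=R+n-N$ and $Z=\sum_{n\geq N}\mathbf 1_{B_n}R_n^{-3}|w_n|^{-2}$. By (\ref{E:rare}),
\[\int Z^{2/5}\,d\PP_z\leq\sum_{n\geq N}R_n^{-6/5}\int_{B_n}|w_n|^{-4/5}\,d\PP_z\leq CR^{-1/5}.\]
Given $\varepsilon>0$, we therefore have $Z\leq\varepsilon$ on a subset of $J$ of positive measure once $N$ is large. Remove from this subset the countably many zeros and poles of all levels.

\emph{Step 3: drift.} For $\varphi=\pi/2$ we have $\sin\tau-\cs\sin\varphi=\cos\theta-\cs=(\sn^2-|w|^2)/2\cs$. Thus (\ref{E:tan}) becomes
\[\tan\gamma'=\tan\gamma\,\Bigl(1+\tan\gamma+\frac{2\sn^4-\sn^3\cs}{|w|^2-\sn^4}\Bigr).\]
If $Y_n$ is large and positive and $Y_n^{-3}|w_n|^{-2}$ is small, it follows that the entries of $m^{(n+1)}$ are distinct and
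\[Y_{n+1}\geq Y_n+1-CY_n^{-2}|w_n|^{-2}.\]
On the set found in Step 2 we claim that $Y_n\geq R_n/2$ for all $n\geq N$. This is true for $n=N$. If it holds up to $n$, then $Y_l^{-3}|w_l|^{-2}\leq8\varepsilon$ for $N\leq l\leq n$, and
\[Y_{n+1}\geq R_{n+1}-4C\sum_{l=N}^nR_l^{-2}|w_l|^{-2}\geq(1-4C\varepsilon)R_{n+1}.\]
For small $\varepsilon$ this completes the induction. By (\ref{E:notdef}) the set is contained in $\Sigma$.
\end{proof}

\begin{remark}\label{R:open}
We have not determined the Lebesgue measure of $\sigma(H)$ for a general uniform field. In the linear model the increments of $1/\gamma_n$ have Cauchy laws of width $|\cos\varphi_n|$. Since a Cauchy random walk is recurrent, we expect the measure to be zero, but this is only a heuristic. By Theorem \ref{T:ac} a proof would have to use the particular fluxes (\ref{E:uniform}), and by Theorem \ref{T:dim} it cannot come from a bound on the dimension.
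\end{remark}

\section{Magnetic operators on the fractal}\label{S:fractal}

Let $K$ be the compact Sierpinski gasket of side one, with its standard energy form $(\mathcal E,\mathcal F)$ and its normalized Hausdorff measure. Let $\mathcal H$ be the space of $1$-forms and $\partial:\mathcal F\to\mathcal H$ the derivation, as in \cite{CS03, HT, IRT}. We use the following facts from \cite[Sections 4 and 5]{HR}. For every real $a\in\mathcal H$ the form
\[\mathcal E^a(f)=\|(\partial+ia)f\|_{\mathcal H}^2,\qquad f\in\mathcal F,\]
is closed on $L_2(K)$, its form norm is equivalent to that of $\mathcal E$, and the associated operator has compact resolvent. Moreover $\mathcal E^{a+\partial\lambda}(f)=\mathcal E^a(e^{i\lambda}f)$ for real $\lambda\in\mathcal F$.

We build the uniform field from locally exact forms, in the spirit of \cite{CGIS}. Let $p_0,p_1,p_2$ be the corners of $K$, listed counterclockwise. On the cell of side $1/2$ at $p_j$ consider the harmonic function with the values $0$ at $p_j$ and $\pm1/6$ at $(p_j+p_{j\pm1})/2$. Let $b\in\mathcal H$ be the form that agrees on each of these three cells with the derivative of this function. It is invariant under rotations. Its integral along each side of $K$ is $1/3$, and its integral around any smaller cell is zero.

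Let $b_n$ be the sum of the copies of $b$ on the $3^n$ cells of side $2^{-n}$. Then $\|b_n\|_{\mathcal H}^2=5^n\|b\|_{\mathcal H}^2$, so the series
\[a_\alpha:=\frac\alpha2\sum_{n\geq0}4^{-n}b_n\]
converges in $\mathcal H$. Termwise integration gives the flux $\frac\alpha2\sum_{n\geq l}4^{-n}2^{n-l}=4^{-l}\alpha$ through each cell of side $2^{-l}$.

The \emph{infinite gasket} $K_\infty$ is obtained from $G$ by replacing every $0$-cell $T$ by a copy of $K$. Let $A$ be a potential of the uniform lattice field with flux $\alpha$. On the copy $T$ use the form $a_\alpha+\partial\lambda_T$, where the harmonic function $\lambda_T$ is chosen so that the integrals along the three sides agree with $A$. Then the flux through every cell of $K_\infty$, large or small, is $4\alpha/\sqrt3$ times the area of its convex hull.

Consider the form $\sum_T\mathcal E^{a_\alpha+\partial\lambda_T}(f|_T)$ on those continuous $f\in L_2(K_\infty)$ which belong to $\mathcal F$ on each copy and make the sum finite. It is densely defined, and it is closed because point evaluations are continuous in the form norm. Let $H^\alpha$ be the associated self-adjoint operator.

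\begin{theorem}\label{T:fractal}
For every $\alpha\in\R$ the spectrum of the magnetic Laplacian $H^\alpha$ on the infinite Sierpinski gasket is nowhere dense.
\end{theorem}

\begin{proof}
Let $\sigma_D$ be the discrete set of eigenvalues of $\mathcal E^{a_\alpha}$ with Dirichlet conditions at the corners of $K$. For $z\notin\sigma_D$ and $g\in\C^3$ there is a unique $u\in\mathcal F$ with corner values $g$ such that $z\langle u,v\rangle-\mathcal E^{a_\alpha}(u,v)$ depends only on the corner values $g'$ of $v\in\mathcal F$. Write this expression as $\langle M(z)g,g'\rangle$.

The matrix $M(z)$ is meromorphic, Hermitian for real $z$, and negative definite for $z<0$. It is circulant because $a_\alpha$ is invariant under rotations, and $\im\langle M(z)g,g\rangle=\im z\,\|u\|^2$. Its eigenvalues therefore form an admissible triple $m^{(0)}$. By gauge invariance, the sum of the corresponding matrices of all copies of $K$ is the operator $\K_G(z)$ of Section \ref{S:boundary} for this triple.

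Let $E\notin\sigma_D$ be real and suppose that $\K_G(E)$ is invertible. To solve $(E-H^\alpha)u=f$, first solve the Dirichlet problem on each copy of $K$. What remains is an equation $\K_G(E)g=\tilde f$ for the values $g$ of $u$ on $G$, with $\|\tilde f\|_{\ell^2}\leq C\|f\|$. So there is a unique solution, it satisfies $\|u\|\leq C\|f\|$, and $E\notin\sigma(H^\alpha)$. By Proposition \ref{P:spectrum} (i) and Theorem \ref{T:main} such energies are dense in $\R$.
\end{proof}

\begin{remark}
The proof uses only that the unit cells are identical, invariant under rotations, and have an admissible boundary matrix. So one may add on each of them the same bounded real rotation invariant electric potential. One may also replace $K$ by a triangle of three wires, which gives the quantum graph model of a superconducting network. The Kusuoka measure used in \cite{HT} is not covered, because it differs from cell to cell.
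\end{remark}

\end{document}
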